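\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.0in]{geometry}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{rmk}[prop]{Remark}

\newcommand{\del}{\partial}
\newcommand{\delb}{\bar{\partial}}
\newcommand{\gw}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\IP}[1]{\left<#1\right>}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Generalized K\"ahler manifolds with one closed pure spinor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study compact generalized K\"ahler manifolds on which one of the two generalized complex structures is generalized Calabi-Yau. We show that in real dimension at most eight both underlying complex manifolds are K\"ahler, the torsion is exact, and the Calabi-Yau structure has constant type. The same holds in every dimension if the canonical bundle is pseudoeffective, or if the two complex structures commute.
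\end{abstract}


\maketitle

\section{Introduction}

A K\"ahler manifold $(M, \gw, J)$ always carries the closed pure spinor $e^{i\gw}$, and it carries a second one, a holomorphic volume form, when it is Calabi-Yau. The first spinor is responsible for the basic topological features of compact K\"ahler manifolds, such as the hard Lefschetz property.

In \emph{generalized K\"ahler} geometry neither spinor need exist. Following Gates-Hull-Ro\v{c}ek \cite{GHR}, such a structure consists of a metric $g$ and two orthogonal complex structures $I, J$ for which
\begin{align} \label{f:GK}
H := d^c_I \gw_I = - d^c_J \gw_J
\end{align}
is closed. Gualtieri \cite{GualtieriThesis} showed that these data are equivalent to a commuting pair $(\JJ_1, \JJ_2)$ of generalized complex structures satisfying a positivity condition. Each $\JJ_a$ is determined by a line bundle of pure spinors, and is \emph{generalized Calabi-Yau} in the sense of Hitchin \cite{Hitchin} if this bundle has a nowhere vanishing section which is closed for $d_H = d + H \wedge$. Hopf surfaces and even-dimensional compact semisimple Lie groups show that generalized K\"ahler manifolds need not be K\"ahler.

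Several central results of the subject assume that one of the two structures, say $\JJ_1$, is generalized Calabi-Yau. This is the hypothesis of Goto's stability theorem \cite{Goto}, where such structures are said to have \emph{one pure spinor}. Under the same hypothesis Cavalcanti \cite{CavalcantiFormality} proved that the Lie algebroid complex of $\JJ_1$ is formal. One is thus led to ask whether this class contains any non-K\"ahler manifolds:
\begin{center}
\emph{Must a compact generalized K\"ahler manifold with one closed pure spinor be K\"ahler?}
\end{center}
The answer is known at the two extreme values of the type of $\JJ_1$, i.e. the lowest degree occurring in the spinor. For type $n = \dim_{\mathbb C} M$ one has $I = J$ and $g$ is K\"ahler. For type zero $I$ is tamed by a symplectic form, and the question is a case of the Streets-Tian conjecture \cite{StreetsTian}, recently proved by Chen-Zheng \cite{ChenZheng}. For the intermediate types no global symplectic form is given, and a priori the type may jump and $[H]$ may be nonzero. When \emph{both} structures are generalized Calabi-Yau the canonical bundle of $(M,I)$ is trivial, and a positive answer is part of the Calabi conjecture of Apostolov-Fu-Streets-Ustinovskiy \cite{AFSU}.

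Our main result answers the question in real dimension at most eight, and for several broad classes in every dimension.

\begin{thm} \label{t:main} Let $(M^{2n}, g, I, J)$ be a compact connected generalized K\"ahler manifold such that $\JJ_1$ has a closed pure spinor. Suppose that one of the following holds:
\begin{enumerate}
\item $n \leq 4$,
\item the canonical bundle of $(M, I)$ is pseudoeffective,
\item $\JJ_1$ has constant type and $[I,J]$ vanishes at some point,
\item $\JJ_1$ has type at most one at some point, or $\JJ_2$ has a compact symplectic leaf.
\end{enumerate}
Then $(M,I)$ and $(M,J)$ both admit K\"ahler metrics, $H$ is exact, and $\JJ_1$ has constant type.
\end{thm}

We do not settle the question in full. The first case left open is in real dimension ten, and the difficulty is described in Remark \ref{r:open}. Note also that the conclusion concerns the complex manifolds: $g$ itself is usually not K\"ahler.

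The proof starts by writing the spinor as $e^{-i\gw_I} \wedge \chi$, where $\chi$ is a sum of $\del$-closed $(p,0)$-forms. Using Gualtieri's Hodge identities \cite{GualtieriHodge} we show that if a single component of $\chi$ is not $\del$-exact, then the \emph{other} complex structure is tamed by a symplectic form. By the theorem of Chen-Zheng this reduces the question to excluding the exactness of $\chi$ (Proposition \ref{p:criterion}). On a non-K\"ahler manifold holomorphic forms can be exact, so this requires more than linear Hodge theory. In case (2) we construct a closed current pairing nontrivially with $\chi$, by extending an integrability theorem of Demailly \cite{Demailly}. In cases (1) and (3) we find a possibly noncompact K\"ahler leaf of $\JJ_2$ on which $\chi$ is a holomorphic volume form. Exactness would give this leaf a linear isoperimetric inequality, which we rule out by solving a Monge-Amp\`ere equation on it.

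As a first consequence we obtain obstructions to extending a generalized Calabi-Yau structure to a generalized K\"ahler one.

\begin{cor} \label{c:obstruction} Let $\JJ$ be an $H$-twisted generalized Calabi-Yau structure on a compact connected manifold $M$ of dimension at most eight. If the type of $\JJ$ is not constant, or $[H] \neq 0$, or $M$ is not formal, then $\JJ$ is not part of any generalized K\"ahler structure.
\end{cor}

Next, when $[I,J] = 0$ there is a holomorphic splitting $T^{1,0}_I M = T_+ \oplus T_-$ with $J = \pm I$ on $T_{\pm}$ \cite{ApostolovGualtieri}. Here the theorem can be stated without spinors.

\begin{cor} \label{c:commuting} Let $(M, g, I, J)$ be a compact connected generalized K\"ahler manifold of any dimension with $[I,J] = 0$. If $\det T_+$ or $\det T_-$ is holomorphically trivial, then $(M,I)$ and $(M,J)$ admit K\"ahler metrics.
\end{cor}

\section{Spinors and twisted holomorphic forms}

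\subsection{Background} \label{ss:bck}

Throughout, $(M^{2n}, g, I, J)$ is compact, connected and generalized K\"ahler. Our conventions are $\gw_I = g(I \cdot, \cdot)$ and $d^c = i(\delb - \del)$. The facts recalled in this subsection can be found in \cite{GualtieriThesis, GualtieriHodge}.

The bundle $T \oplus T^*$ acts on forms by $(X + \xi) \cdot \alpha = \iota_X \alpha + \xi \wedge \alpha$. Let $V_{\pm} = \{ X \pm gX \}$. After a $B$-field transform, which changes $H$ by an exact form and does not affect the existence of closed pure spinors, $\JJ_1$ acts on $V_+ \oplus V_-$ as $I \oplus J$, and $\JJ_2$ acts as $I \oplus (-J)$. Set
\begin{align*}
\ell_+ = \{ X + gX \ |\ X \in T^{0,1}_I \}, \qquad \ell_- = \{ X - gX \ |\ X \in T^{0,1}_J \}.
\end{align*}
The forms annihilated by $\ell_+$ are $e^{-i\gw_I} \wedge \Lambda^{*,0}_I$, and those annihilated by $\ell_-$ are $e^{i\gw_J} \wedge \Lambda^{*,0}_J$. Their intersection $K_1$ is, up to conjugation, the pure spinor line of $\JJ_1$. By a \emph{closed pure spinor} we mean a nowhere vanishing section $\psi$ of $K_1$ with $d_H \psi = 0$.

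The bundle of complex forms is the orthogonal sum of the bundles
\begin{align*}
U^{p,q} = \Lambda^p \bar{\ell}_+ \cdot \Lambda^q \bar{\ell}_- \cdot K_1, \qquad 0 \leq p, q \leq n,
\end{align*}
each of which consists of forms of a single parity. In particular $\bigoplus_q U^{0,q} = e^{-i\gw_I} \wedge \Lambda_I^{*,0}$. The twisted differential splits as
\begin{align} \label{f:split}
d_H = \delta_+ + \delta_- + \bar{\delta}_+ + \bar{\delta}_-,
\end{align}
with bidegrees $(1,0)$, $(0,1)$, $(-1,0)$, $(0,-1)$ respectively.

We write $\alpha_p$ for the degree $p$ part of a form, and set $\alpha^{\top} = \sum (-1)^{p(p-1)/2} \alpha_p$. Under the Mukai pairing $(\alpha \wedge \beta^{\top})_{2n}$, the line $K_1$ pairs nontrivially with $U^{n,n}$ and trivially with every other $U^{p,q}$. For forms of parities $|\alpha|, |\beta|$ one has
\begin{align} \label{f:Leibniz}
d(\alpha \wedge \beta^{\top}) = d_H \alpha \wedge \beta^{\top} + (-1)^{|\alpha| + |\beta|} \alpha \wedge (d_H \beta)^{\top}.
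\end{align}

Lastly, the types of $\JJ_1$ and $\JJ_2$ are the upper semicontinuous functions
\begin{align*}
k_1 = \dim_{\mathbb C} \ker (I - J), \qquad k_2 = \dim_{\mathbb C} \ker(I + J).
\end{align*}
At each point the lowest term of a generator of $K_1$ has degree $k_1$, and restricts to a nonzero $(k_1,0)$-form on $\ker(I-J)$. The kernel of $[I,J]$ is the orthogonal sum $\ker(I-J) \oplus \ker(I+J)$, and the real rank of $[I,J]$ is divisible by four. Thus
\begin{align} \label{f:types}
n - k_1 - k_2 \in \{0, 2, 4, \dots \}, \qquad n = k_1 + k_2 \iff [I,J] = 0.
\end{align}

\subsection{Twisted holomorphic forms} \label{ss:twisted}

In this subsection all types refer to $I$, and $\gw = \gw_I$. Since $H - i d\gw = -2i \del \gw$, every form $u$ satisfies
\begin{align} \label{f:conj}
d_H (e^{-i\gw} \wedge u) = e^{-i\gw} \wedge (\del u + D u), \qquad D u := \delb u - 2i \del \gw \wedge u.
\end{align}
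The operator $D$ anticommutes with $\del$. It is the twisted Dolbeault operator of Cavalcanti's Hodge theory for pluriclosed manifolds \cite{CavalcantiSKT}.

\begin{defn} A section $u$ of $\Lambda^{*,0}$ of a single parity is a \emph{twisted holomorphic form} if $Du = 0$.
\end{defn}

The definition also makes sense for forms with values in a holomorphic line bundle. The lowest component of a twisted holomorphic form which is not identically zero is holomorphic, and the same is true after pulling back to a complex submanifold.

\begin{lemma} \label{l:corner} If $e^{-i\gw} \wedge u$ is a local generator of $U^{0,0}$ or of $U^{0,n}$, then $Du = \zeta \wedge u$ for a $(0,1)$-form $\zeta$.
\end{lemma}

\begin{proof} By (\ref{f:split}), modulo $e^{-i\gw} \wedge \Lambda^{*,0}$ the form $d_H(e^{-i\gw} \wedge u)$ lies in $\bar{\ell}_+ \cdot (e^{-i\gw} \wedge u)$. An element of $\bar{\ell}_+$ has the form $\xi^{\sharp} + \xi$, where $\xi \in \Lambda^{0,1}$ and $\xi^{\sharp} = g^{-1} \xi$, and
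\begin{align*}
(\xi^{\sharp} + \xi) \cdot (e^{-i\gw} \wedge u) = e^{-i\gw} \wedge (2 \xi \wedge u + \iota_{\xi^{\sharp}} u).
\end{align*}
The claim follows by taking the terms of antiholomorphic degree one in $\del u + Du$.
\end{proof}

The next proposition is due to Demailly \cite{Demailly} when $\gw$ is K\"ahler. We follow his integration by parts, using (\ref{f:Leibniz}) to absorb the torsion.

\begin{prop} \label{p:Demailly} Let $L$ be a holomorphic line bundle on $(M,I)$ with a singular Hermitian metric of semipositive curvature. Given a local holomorphic frame $s$ of $L$, write $|s|^2 = e^{-\varphi}$ with $\varphi$ plurisubharmonic. If a global $L^{-1}$-valued twisted holomorphic form is written locally as $u \otimes s^{-1}$, then $\del(e^{\varphi} u) = 0$ in the sense of currents.
\end{prop}

\begin{proof} For forms $a, b$ set
\begin{align*}
\{a, b\} = (e^{-i\gw} \wedge a) \wedge \big( \overline{e^{-i\gw} \wedge b} \big)^{\top} = e^{-2i\gw} \wedge a \wedge \bar{b}^{\top}.
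\end{align*}
For $a \in \Lambda^{*,0}$, the $(m,m)$-part of $i^m \{a,a\}$ is
\begin{align*}
Q_m(a) = \sum_{p \leq m} i^{p^2} a_p \wedge \bar{a}_p \wedge \frac{(2\gw)^{m-p}}{(m-p)!}.
\end{align*}
Thus $Q_{n-1}(a) \geq 0$, and $Q_n$ is positive definite.

Let $w = e^{\varphi}$ and $v = \del(wu)$. Since $\varphi \in W^{1,1}_{loc}$ is locally bounded above, $w \in W^{1,1}_{loc}$. Replacing $s$ by $fs$ replaces $(u, w, v)$ by $(fu, |f|^{-2} w, \bar{f}^{-1} v)$. Hence
\begin{align*}
\Xi = - i^n \{v, u\}_{2n-1}
\end{align*}
is a globally defined form with $L^1$ coefficients.

We compute $d\Xi$ locally, at first assuming that $\varphi$ is smooth. As $Du = 0$,
\begin{align*}
Dv = - \del (\delb w \wedge u) = - w \, \del \delb \varphi \wedge u + \delb \varphi \wedge v.
\end{align*}
The forms $u$ and $v$ have opposite parities, so $\{\delb \varphi \wedge v, u\} = - \{v, \del \varphi \wedge u\}$. Using (\ref{f:Leibniz}), (\ref{f:conj}) and $\del v = 0$ we find
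\begin{align*}
d \{v,u\} = \{Dv, u\} - \{v, \del u\} = - w \, \del \delb \varphi \wedge \{u,u\} - w^{-1} \{v,v\}.
\end{align*}
Therefore, wherever $w \leq C$,
\begin{align} \label{f:positivity}
d \Xi = w \, i \del \delb \varphi \wedge Q_{n-1}(u) + w^{-1} Q_n(v) \geq C^{-1} Q_n(v).
\end{align}

In general we apply (\ref{f:positivity}) to local mollifications $\varphi_j$ of $\varphi$. These are plurisubharmonic and locally uniformly bounded above, and $e^{\varphi_j} \to w$ in $W^{1,1}_{loc}$. By Fatou's lemma $d\Xi \geq C^{-1} Q_n(v)$ holds locally in the sense of currents. So $d\Xi$ is a nonnegative measure on $M$. Its mass is zero by Stokes' theorem, and hence $v = 0$.
\end{proof}

\section{A K\"ahler criterion} \label{s:criterion}

From now on $\psi$ denotes a closed pure spinor for $\JJ_1$. We may write
\begin{align*}
\psi = e^{-i\gw_I} \wedge \chi^I = e^{i\gw_J} \wedge \chi^J, \qquad \chi^I \in \Lambda_I^{*,0}, \quad \chi^J \in \Lambda_J^{*,0}.
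\end{align*}
By (\ref{f:conj}), $\chi^I$ is twisted holomorphic and each of its components is $\del_I$-closed. The situation is symmetric in $I$ and $J$. Indeed $(g, J, I)$ is generalized K\"ahler with torsion $-H$ and closed pure spinor $\psi^{\top}$, and passing to it interchanges $\chi^I_q$ and $\chi^J_q$ up to sign.

\subsection{Background}

We require two results. The first is the generalized K\"ahler analogue of the equality of the de Rham and Dolbeault Laplacians.

\begin{thm}[Gualtieri \cite{GualtieriHodge}] \label{t:Hodge} With adjoints taken in the $L^2$ inner product of $g$, one has $\Delta_{d_H} = 4 \Delta_{\delta_-}$. In particular, a $\delta_-$-closed section of $U^{p,q}$ is the orthogonal sum of a $d_H$-closed section of $U^{p,q}$ and an element of $\delta_- \Gamma(U^{p,q-1})$.
\end{thm}

A complex structure is \emph{tamed} if there is a closed real two-form whose $(1,1)$-part is positive definite.

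\begin{thm}[Chen-Zheng {\cite[Corollary 2]{ChenZheng}}] \label{t:CZ} A compact tamed complex manifold admits a K\"ahler metric.
\end{thm}

\subsection{Construction of a taming form}

For $\zeta \in \Lambda_J^{0,1}$ let
\begin{align*}
c(\zeta) = \tfrac{1}{2} \left( \zeta \wedge {} - \iota_{\zeta^{\sharp}} \right),
\end{align*}
which is the action of an element of $\bar{\ell}_-$. These operators anticommute, so $c$ extends multiplicatively to $\Lambda_J^{0,*}$, and $x \mapsto c(x) \psi$ is an isomorphism from $\Lambda_J^{0,q}$ onto $U^{0,q}$. Below $\IP{\cdot,\cdot}$ is the pointwise Hermitian product on forms, linear in the first slot.

\begin{lemma} \label{l:Clifford} For sections $x, y$ of $\Lambda_J^{0,q}$ the following hold:
\begin{enumerate}
\item $\delta_- (c(x) \psi) = c(\delb_J x) \psi$,
\item $\IP{c(y) \psi, c(x) \psi} = 2^{-q} \IP{y, x} |\psi|^2$,
\item $(c(y) \psi)_0 = \pm 2^{-q} \big\langle y, \overline{\chi^J_q} \big\rangle$, with a sign depending only on $q$.
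\end{enumerate}
\end{lemma}

\begin{proof} For a function $f$, the part of $[d_H, f] = df \wedge$ of bidegree $(0,1)$ is $[\delta_-, f] = c(\delb_J f)$. Since $\delta_-^2 = 0$, the operator $\delta_-$ anticommutes with $c(\delb_J f)$. Item (1) follows on writing $x$ in $J$-holomorphic coordinates and using $\delta_- \psi = 0$.

The adjoint $c(\zeta)^* = \tfrac{1}{2}(\iota_{\bar{\zeta}^{\sharp}} - \bar{\zeta} \wedge)$ is the action of an element of $\ell_-$, so it annihilates $\psi$. Its anticommutator with $c(\zeta')$ is $\tfrac{1}{2} \IP{\zeta', \zeta}$. These two facts give item (2).

Finally $\iota_{\zeta^{\sharp}} \gw_J = i \zeta$, so that for any form $\alpha$
\begin{align*}
c(\zeta) (e^{i\gw_J} \wedge \alpha) = e^{i\gw_J} \wedge \left( \zeta \wedge \alpha - \tfrac{1}{2} \iota_{\zeta^{\sharp}} \alpha \right).
\end{align*}
Contraction with $\zeta^{\sharp} \in T_J^{1,0}$ does not lower the antiholomorphic degree. Hence the degree zero part of $c(\zeta_1) \cdots c(\zeta_q) \psi$ is $(-\tfrac{1}{2})^q \iota_{\zeta_1^{\sharp}} \cdots \iota_{\zeta_q^{\sharp}} \chi_q^J$, which is item (3).
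\end{proof}

\begin{lemma} \label{l:taming} Suppose that $\chi_q^J$ is not $\del_J$-exact for some $q$, where for $q = 0$ this means that it is nonzero. Then $I$ is tamed, $H$ is exact, and $\chi_q^J$ vanishes nowhere.
\end{lemma}

\begin{proof} The form $x = \overline{\chi_q^J}$ is $\delb_J$-closed and not $\delb_J$-exact. By Lemma \ref{l:Clifford}(1), $c(x) \psi$ is $\delta_-$-closed and not $\delta_-$-exact. Its $d_H$-closed summand in Theorem \ref{t:Hodge} is therefore a nonzero section $\phi = c(y) \psi$ of $U^{0,q}$. By items (2) and (3),
\begin{align*}
0 < \int_M |\phi|^2 dV_g = \int_M \IP{\phi, c(x) \psi} dV_g = 2^{-q} \int_M \IP{y,x} |\psi|^2 dV_g = \pm \int_M \phi_0 |\psi|^2 dV_g.
\end{align*}
Since $d_H \phi = 0$ the function $\phi_0$ is constant, and we have just seen that it is nonzero. By item (3), $\chi_q^J$ has no zeros.

Now rescale $\phi$ so that $\phi_0 = 1$. The degree three part of $d_H \phi = 0$ reads $d \phi_2 = -H$. Thus $H = -d(\mathrm{Re}\, \phi_2)$, and $\mathrm{Im}\, \phi_2$ is closed. As $\phi$ lies in $e^{-i\gw_I} \wedge \Lambda_I^{*,0}$, we have $\phi_2 = -i\gw_I + \beta$ with $\beta \in \Lambda_I^{2,0}$. So $-\mathrm{Im}\, \phi_2$ is a closed real form whose $(1,1)$-part is $\gw_I$.
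\end{proof}

\begin{prop} \label{p:criterion} The following are equivalent:
\begin{enumerate}
\item some component of $\chi^I$ is not $\del_I$-exact,
\item $(M,J)$ admits a K\"ahler metric,
\item some component of $\chi^J$ is not $\del_J$-exact,
\item $(M,I)$ admits a K\"ahler metric.
\end{enumerate}
When they hold, $H$ is exact and $\JJ_1$ has constant type.
\end{prop}

\begin{proof} Lemma \ref{l:taming} and Theorem \ref{t:CZ} show that (3) implies (4), and by symmetry (1) implies (2). Let $\nu$ be the lowest component of $\psi$ which is not identically zero. It is also the lowest component of $\chi^I$ and of $\chi^J$, and so it is holomorphic for both complex structures. A nonzero holomorphic form on a compact K\"ahler manifold is not $\del$-exact. Hence (2) implies (3), and (4) implies (1).

When these conditions hold we may apply Lemma \ref{l:taming} to $\nu$. It shows that $H$ is exact and that $\nu$ has no zeros, so the type equals $\deg \nu$ everywhere.
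\end{proof}

\subsection{Pseudoeffective canonical bundle}

\begin{prop} \label{p:psef} If the canonical bundle $K$ of $(M,I)$ is pseudoeffective, then some component of $\chi^I$ is not $\del_I$-exact.
\end{prop}

\begin{proof} We use the notation of \S \ref{ss:twisted} and write $\chi = \chi^I$. Let $\Theta$ be a local holomorphic frame of $K$, and let $\psi' = e^{-i\gw} \wedge u$ be a local generator of $U^{0,n}$. A covector $\xi \in \Lambda^{0,1}$ is the sum of $\tfrac{1}{2}(\xi + \xi^{\sharp}) \in \bar{\ell}_+$ and an element of $V_- \otimes \mathbb C$. Hence the component of $\bar{\Theta} \wedge \psi'$ in $U^{n,n}$ vanishes nowhere, and neither does its Mukai pairing with $\psi$, which is
\begin{align*}
(\bar{\Theta} \wedge \psi' \wedge \psi^{\top})_{2n} = \bar{\Theta} \wedge (u \wedge \chi^{\top})_n.
\end{align*}
There is therefore a unique choice of $\psi'$ for which
\begin{align} \label{f:normalization}
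(u \wedge \chi^{\top})_n = \Theta,
\end{align}
and with this choice $u \otimes \Theta^{-1}$ is a global $K^{-1}$-valued form.

We claim that it is twisted holomorphic. By Lemma \ref{l:corner}, $Du = \zeta \wedge u$ with $\zeta \in \Lambda^{0,1}$. Applying (\ref{f:Leibniz}) to $\psi'$ and $\psi$ gives
\begin{align*}
d(u \wedge \chi^{\top}) = (\del u + \zeta \wedge u) \wedge \chi^{\top}.
\end{align*}
The $(n,1)$-part of this equation is $0 = \delb \Theta = \zeta \wedge \Theta$, so $\zeta = 0$ as claimed.

Choose a singular metric on $K$ of semipositive curvature, with $|\Theta|^2 = e^{-\varphi}$. The current $R = e^{\varphi} \bar{\Theta} \wedge u$ does not depend on $\Theta$, and $\del R = 0$ by Proposition \ref{p:Demailly}. By (\ref{f:normalization}),
\begin{align*}
\int_M R \wedge \chi^{\top} = \int_M e^{\varphi} \bar{\Theta} \wedge \Theta \neq 0,
\end{align*}
so $\chi^{\top}$ is not $\del$-exact.
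\end{proof}

\section{The leaves of the second structure} \label{s:leaves}

The remaining cases of Theorem \ref{t:main} are proved by restricting $\chi^I$ to a symplectic leaf of $\JJ_2$.

\subsection{Background} \label{ss:leaves}

The Poisson tensor underlying $\JJ_2$ is $\pi_2 = \tfrac{1}{2}(I+J) g^{-1}$. Its leaves have tangent spaces
\begin{align*}
\im (I+J) = \ker(I+J)^{\perp} \supset \ker(I-J).
\end{align*}
Since $I(I+J) = (I+J)J$ and $J(I+J) = (I+J)I$, they are immersed complex submanifolds for both $I$ and $J$, of complex dimension $n - k_2$.

If $X = (I+J)Y$ then $IX = (I+J)JY$, and the symplectic form of the leaf evaluated on $(X, IX)$ is a fixed nonzero multiple of
\begin{align*}
g((I+J)Y, JY) = \tfrac{1}{2} |X|^2.
\end{align*}
Thus $I$ is tamed along every leaf. Moreover $\chi^I$ pulls back to a nonzero form at each point of a leaf, because its lowest term is nonzero on $\ker(I-J)$.

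\subsection{An isoperimetric lemma}

We say that a complete K\"ahler manifold has \emph{bounded geometry} if its injectivity radius is positive, and its curvature is bounded together with all covariant derivatives. Such a manifold is covered by holomorphic coordinate balls of fixed radius in which the metric is uniformly controlled to every order (cf. \cite[Theorem 9]{WuYau}), so the following theorem applies.

\begin{thm}[Cheng-Yau {\cite[Theorem 4.4]{ChengYau}}] \label{t:CY} Let $(N, \gw)$ be a complete K\"ahler manifold of bounded geometry and complex dimension $k$. Let $f$ be a function which is bounded with all of its covariant derivatives. For each $\eps > 0$ there is a smooth function $\varphi$, bounded with its first and second derivatives, such that $\gw + i \del \delb \varphi$ is uniformly equivalent to $\gw$ and
\begin{align*}
(\gw + i \del \delb \varphi)^k = e^{\eps \varphi + f} \gw^k.
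\end{align*}
\end{thm}

Demailly-Peternell-Schneider \cite{DPS} used equations of this kind, together with volume comparison, to bound the growth of fundamental groups. The passage from slow growth to almost closed currents goes back to Plante \cite{Plante}. In our setting the new metrics are not equivalent to $\gw$ uniformly in $\eps$, and this is dealt with by the integral estimate (\ref{f:trace}).

\begin{lemma} \label{l:iso} Let $(N, \gw)$ be a complete connected K\"ahler manifold of bounded geometry and complex dimension $k \geq 1$. Let $\nu$ be a holomorphic $k$-form with $i^{k^2} \nu \wedge \bar{\nu} = e^f \gw^k$, where $f$ is bounded with all of its covariant derivatives. Then $\nu \wedge \bar{\nu}$ is not the differential of a bounded smooth form.
\end{lemma}

\begin{proof} Unless indicated otherwise, norms and integrals refer to $\gw$. Given $\eps > 0$, let $\varphi$ be as in Theorem \ref{t:CY} and set $\gw_{\eps} = \gw + i \del \delb \varphi$. The Omori-Yau maximum principle gives
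\begin{align} \label{f:C0}
|\eps \varphi| \leq A := \sup |f|.
\end{align}
Since $\gw_{\eps}^k = e^{\eps \varphi} i^{k^2} \nu \wedge \bar{\nu}$ and $\nu$ is holomorphic,
\begin{align*}
\Rc(\gw_{\eps}) = - \eps \, i \del \delb \varphi = \eps \gw - \eps \gw_{\eps} \geq - \eps \gw_{\eps}.
\end{align*}
Let $r$ be the $\gw_{\eps}$-distance from a fixed point. By Bishop's theorem the volume of $\{r \leq R\}$ is at most $C_{\eps} e^{\sqrt{(2k-1) \eps}\, R}$. Hence the Lipschitz function
\begin{align*}
h = e^{-\sqrt{2k\eps}\, r}
\end{align*}
is integrable. Set $S = \tr_{\gw} \gw_{\eps} = k + \tfrac{1}{2} \Delta \varphi$, where $\Delta$ is the Riemannian Laplacian. As $\gw_{\eps} \leq S \gw$, almost everywhere we have
\begin{align} \label{f:dh}
|dh| \leq \sqrt{S} \, |dh|_{\gw_{\eps}} \leq \sqrt{2k\eps S} \, h.
\end{align}

We next bound the average of $S$. Let $w = h e^{2k\eps\varphi}$. The vector field $w \nabla \varphi$ and its divergence are integrable, so on the complete manifold $N$ we may integrate by parts. Using (\ref{f:dh}) and the inequality $ab - b^2 \leq a^2/4$,
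\begin{align*}
\int_N wS =&\ k \int_N w - \tfrac{1}{2} \int_N \IP{dw, d\varphi}\\
\leq&\ k \int_N w + \tfrac{1}{2} \int_N w \left( \sqrt{2k\eps S} \, |d\varphi| - 2k\eps |d\varphi|^2 \right)\\
\leq&\ k \int_N w + \tfrac{1}{8} \int_N wS.
\end{align*}
Thus $\int_N wS \leq 2k \int_N w$, and (\ref{f:C0}) yields
\begin{align} \label{f:trace}
\int_N hS \leq 2k e^{4kA} \int_N h.
\end{align}
Combining (\ref{f:dh}) and (\ref{f:trace}) with the Cauchy-Schwarz inequality gives
\begin{align*}
\int_N |dh| \leq 2k e^{2kA} \sqrt{\eps} \int_N h.
\end{align*}

Now suppose $i^{k^2} \nu \wedge \bar{\nu} = d\gamma$ with $\gamma$ bounded. One more integration by parts gives
\begin{align*}
k! \, e^{-A} \int_N h \leq \int_N h \, d\gamma = - \int_N dh \wedge \gamma \leq 2k e^{2kA} \sqrt{\eps} \, \sup |\gamma| \int_N h.
\end{align*}
This is false for small $\eps$.
\end{proof}

\subsection{K\"ahler leaves}

\begin{prop} \label{p:leaves} Suppose that $[I,J]$ vanishes on a nonempty closed set $Z \subset M$ which is a union of leaves of $\JJ_2$. Then some component of $\chi^I$ is not $\del_I$-exact.
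\end{prop}

\begin{proof} The subset of $Z$ on which $k_2$ is largest is again closed and a union of leaves, so we may assume that $k_2$ is constant on $Z$. By (\ref{f:types}), $k_1$ is then equal on $Z$ to the constant $k = n - k_2$. If $k = 0$ then $\chi^I_0 \neq 0$ and we are done, so assume $k \geq 1$.

Fix a leaf $N \subset Z$. Comparing dimensions gives $TN = \ker(I-J)$. Thus $I$ and $J$ induce the same complex structure on $N$, and $\gw_I$, $\gw_J$ pull back to the same form $\gw$. Pulling back (\ref{f:GK}) gives $d^c \gw = - d^c \gw$, so $(N, \gw)$ is K\"ahler. The components of $\chi^I$ of degree less than $k$ vanish along $Z$. Hence the pullback $\nu$ of $\chi_k^I$ to $N$ is holomorphic, and by \S \ref{ss:bck} it has no zeros.

We next verify the bounds needed for Lemma \ref{l:iso}. By Weinstein's splitting theorem \cite{Weinstein}, each point of $Z$ has a neighborhood $B \times B'$, with $B$ a ball of dimension $2k$, on which $\pi_2$ is the product of a symplectic structure on $B$ and a Poisson structure on $B'$. Since $Z$ is a union of leaves of dimension $2k$, it meets this neighborhood in a union of plaques $B \times \{y\}$, each of which is open in its leaf. After shrinking these charts, finitely many of them cover the compact set $Z$.

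On their plaques the induced metrics are uniformly equivalent to the Euclidean metric and uniformly bounded to every order, and the pullback of any smooth form on $M$ is uniformly bounded to every order. Furthermore there is a fixed radius such that the ball of that radius about any point of $N$ is relatively compact in a plaque. Hence $N$ is complete and has bounded geometry. The norm of the restriction of $\chi^I_k$ to the leaves is a positive continuous function on $Z$, so it is bounded below. Thus $f = \log (i^{k^2} \nu \wedge \bar{\nu} / \gw^k)$ is bounded with all of its derivatives.

Suppose now that $\chi_k^I = \del_I \eta$ for a smooth $(k-1,0)$-form $\eta$ on $M$. On $N$ we have $d \bar{\nu} = 0$, and $\delb \eta \wedge \bar{\nu} = 0$ for reasons of type. Therefore
\begin{align*}
\nu \wedge \bar{\nu} = d(\eta \wedge \bar{\nu}).
\end{align*}
The form $\eta \wedge \bar{\nu}$ is bounded on $N$, contradicting Lemma \ref{l:iso}.
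\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}] By Proposition \ref{p:criterion} it suffices in each case to find a component of $\chi^I$ which is not $\del_I$-exact. In case (2) this is Proposition \ref{p:psef}.

Consider case (4). If $k_1 \leq 1$ somewhere, the lowest component of $\chi^I$ is either a nonzero constant or a nonzero holomorphic one-form. Such a one-form cannot equal $\del_I f$, since $f$ would be pluriharmonic and hence constant. Suppose instead that $N$ is a compact leaf of $\JJ_2$. By \S \ref{ss:leaves} and Theorem \ref{t:CZ}, $(N,I)$ is K\"ahler and the pullback of $\chi^I$ to $N$ is nonzero. The lowest component of this pullback is holomorphic, so it is not $\del$-exact on $N$. The corresponding component of $\chi^I$ is then not $\del_I$-exact on $M$.

In case (3), by (\ref{f:types}) the zero set of $[I,J]$ is $\{k_2 = n - k_1\}$. It is closed and nonempty. Since $k_1$ is constant on $M$ and $k_2$ is constant along each leaf of $\JJ_2$, it is also a union of leaves, and Proposition \ref{p:leaves} applies.

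Finally suppose $n \leq 4$. By case (4) we may assume that $k_1 \geq 2$ everywhere. Let $Z$ be the set on which $k_2$ attains its maximum, a nonempty closed union of leaves. If this maximum is zero, then $M$ is itself a compact leaf and case (4) applies. Otherwise $n - k_1 - k_2 \leq 1$ on $Z$. By (\ref{f:types}) this forces $[I,J] = 0$ on $Z$, and Proposition \ref{p:leaves} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:obstruction}] The two members of a generalized K\"ahler pair may be interchanged, so we can take $\JJ = \JJ_1$. The result follows from case (1) of Theorem \ref{t:main} and the formality of compact K\"ahler manifolds \cite{DGMS}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:commuting}] Replacing $J$ by $-J$ if necessary, assume that $\det T_+$ is trivial. Let $k$ be the rank of $T_+$, and let $\nu$ be a nowhere vanishing holomorphic section of $\det T_+^* \subset \Lambda_I^{k,0}$. Write $\gw_I = \gw_+ + \gw_-$ according to the splitting, so that $\gw_J = \gw_+ - \gw_-$. Since $\gw_+ \wedge \nu = 0$, the form
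\begin{align*}
\psi = e^{-i\gw_I} \wedge \nu = e^{i\gw_J} \wedge \nu
\end{align*}
generates $K_1$. By Lemma \ref{l:corner}, $D\nu$ has degree $k+1$, so $D\nu = \delb \nu = 0$. Proposition \ref{p:Demailly} with $L$ trivial gives $\del \nu = 0$. Hence $d_H \psi = 0$ by (\ref{f:conj}), and case (3) of Theorem \ref{t:main} applies.
\end{proof}

\subsection{Examples}

\begin{ex} Let $E_1$ be a flat complex torus with a constant orthogonal splitting $T_+ \oplus T'$ into complex subbundles, chosen so that $T_+$ has noncompact leaves and rank at least two. Let $E_2$ be a Fano manifold with any K\"ahler metric. On $E_1 \times E_2$ let $J$ equal $I$ on $T_+$ and $-I$ on its orthogonal complement. This is a generalized K\"ahler structure with one closed pure spinor which falls under case (3) but not under cases (2) or (4). Adding $(dd^c_J f)^{1,1}_I$ to $\gw_I$, for a small generic function $f$, preserves all of these properties and makes $H$ nonzero (cf. \cite{ApostolovGualtieri}).
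\end{ex}

\begin{ex} The standard Hopf surface has a generalized K\"ahler structure with $[I,J] = 0$ \cite{ApostolovGualtieri}. All of its line bundles are topologically trivial, and it is not K\"ahler. So the existence of a closed pure spinor in Theorem \ref{t:main} cannot be weakened to $c_1(K_1) = 0$.
\end{ex}

\begin{rmk} \label{r:open} On a counterexample to the general question one would have $k_1 \geq 2$ everywhere, and $[I,J]$ would not vanish identically on the locus where $k_2 \geq 1$ is maximal. By (\ref{f:types}) this requires $n \geq 5$. The leaves in that locus are still tamed, but the induced metric need not be K\"ahler, and Lemma \ref{l:iso} does not apply to them. We do not know whether the lemma holds for tamed manifolds of bounded geometry.
\end{rmk}

\end{document}
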